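\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Symmetric random walks with Poisson boundaries of prescribed stable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable group which admits a non-degenerate random walk with non-trivial Poisson boundary, for instance a non-amenable group. We prove that for every $0<\lambda\leq 1$ there is a symmetric random walk on $G$, of finite entropy, whose Poisson boundary is of stable type $\III_\lambda$. This answers a question of Bowen and Nevo.
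\end{abstract}

\maketitle

\section{Introduction and the statements of the main results}

\subsection{The Maharam extension and the stable type}

Suppose that a countable group $G$ acts by non-singular transformations on a standard $\sigma$-finite measure space $(B,\nu)$. The \emph{Maharam extension} is the action on $B\times\bR$ given by
\[
g(b,t)=(gb,t+r(g,b)),\qquad\textrm{where}\quad r(g,b)=\log\frac{dg^{-1}\nu}{d\nu}(b).
\]
Up to isomorphism it depends only on the class of $\nu$. It commutes with translations in $t$, which therefore induce a flow on its space of ergodic components. An ergodic action has \emph{type $\III_1$} if this space is a point. It has \emph{type $\III_\lambda$}, where $0<\lambda<1$, if the flow is the rotation flow on $\bR/(\log\lambda)\bZ$.

We say that $(B,\nu)$ has \emph{stable type $\III_\lambda$} if, for every ergodic probability measure-preserving $G$-space $(Y,m)$, the diagonal action on $B\times Y$ is ergodic and of type $\III_\lambda$. For $\lambda=1$ this means that the Maharam extension is weakly mixing.

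\subsection{Poisson boundaries}

Let $\mu$ be a probability measure on $G$ which is non-degenerate, that is, whose support generates $G$ as a semigroup. A function $u$ on $G$ is \emph{harmonic} if $u(g)=\sum_h\mu(h)u(gh)$ for all $g$. The \emph{Poisson boundary} of $\mu$ is the non-singular $G$-space $(B,\nu_\mu)$ for which
\[
\varphi\mapsto\Big(g\mapsto\int_B\varphi(gb)\,d\nu_\mu(b)\Big)
\]
is an isometry from $L^\infty(B)$ onto the space of bounded harmonic functions.

Bowen and Nevo \cite{BN13} obtained pointwise ergodic theorems for a general group $G$ from an auxiliary action which is amenable, weakly mixing and of stable type $\III_\lambda$ for some $\lambda>0$. Poisson boundaries are the canonical candidates, since they are always amenable \cite{Z78} and weakly mixing \cite{AL05}. This leaves the type, and the following was recorded as unknown in \cite{BN13}.

\begin{question}
Can one always choose a symmetric measure $\mu$ on $G$ so that its Poisson boundary is of type $\III_\lambda$ for some $\lambda\in(0,1]$?
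\end{question}

The positive answers known to us rely on geometry. Izumi, Neshveyev and Okayasu \cite{INO08} treated finitely supported walks on hyperbolic groups, and Bowen and Nevo \cite{BN13} treated irreducible lattices in semisimple Lie groups. For the stable type of quasi-conformal measures on boundaries of hyperbolic groups, see \cite{B14}.

For general groups, prescribed types have been obtained with other actions. Vaes and Wahl \cite[Proposition 8.1 and Remark 8.2]{VW18} gave every non-amenable group an amenable action of stable type $\III_1$. They point out that its Cartesian square is dissipative, in contrast with the square of a Poisson boundary. Stationary actions with a prescribed Krieger flow were recently constructed in \cite{AB26}.

In another direction, Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV19} determined which groups have a non-trivial Poisson boundary at all. They are the groups with a non-trivial \emph{ICC} quotient, that is, a quotient in which every conjugacy class other than $\{e\}$ is infinite. Erschler and Kaimanovich \cite{EK23} described the boundaries of such walks completely. To our knowledge their type has not been studied.

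\subsection{Main results}

We answer the question for all groups, in the stable form needed in \cite{BN13}. Moreover, the value of $\lambda$ can be prescribed.

\begin{theorem}\label{main}
Let $G$ be a countable group with a non-trivial ICC quotient, and let $0<\lambda\leq1$. Then there is a symmetric probability measure on $G$, with full support and finite entropy, whose Poisson boundary is of stable type $\III_\lambda$. If $G$ itself is ICC, the boundary action is essentially free.
\end{theorem}

\begin{remark}
The hypothesis holds for all non-amenable groups, and for all finitely generated groups which are not virtually nilpotent. It is also necessary, since on any other group every non-degenerate walk has a trivial boundary \cite{J04}.

Finite entropy cannot be improved to finite support in this generality, as groups of intermediate growth show. We do not know whether finite support can be achieved for $\lambda=1$ on every finitely generated non-amenable group. Bowen and Nevo also ask whether \emph{every} choice of $\mu$ gives a type $\III_\lambda$ with $\lambda>0$. That question is not addressed here.
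\end{remark}

The theorem also yields a doubly ergodic counterpart of the action of Vaes and Wahl.

\begin{corollary}
For every countable non-amenable group and every $0<\lambda\leq1$, there is an essentially free amenable action of stable type $\III_\lambda$ whose Cartesian square is ergodic.
\end{corollary}

\begin{proof}
Take the product of the boundary $B$ from Theorem \ref{main} with a measure-preserving Bernoulli shift $Y_0$. It is essentially free because $Y_0$ is, and amenable because $B$ is. It has stable type $\III_\lambda$ because $Y_0\times Y$ is ergodic whenever $Y$ is. Finally, for symmetric $\mu$, the product of $B\times B$ with any ergodic probability measure-preserving action is ergodic \cite{K03}. Apply this to $Y_0\times Y_0$.
\end{proof}

\subsection{A few words about the proof of Theorem \ref{main}}

We follow the strategy which Bj\"orklund and Kosloff \cite{BK18} devised for non-singular Bernoulli actions. After a summable change of the product measure, they compare the Radon--Nikodym cocycle with the Gibbs cocycle of the homoclinic relation. They then produce essential values by altering remote coordinates.

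A Poisson boundary comes with no product structure, so we construct $\mu$ in order to create one. As in \cite{FHTV19,EK23}, every step of the walk has a random level, and a step of record level leaves a marker which can be read off the boundary point. The boundary is then described by a sequence of independent blocks. Each non-trivial block consists of a marker followed by a long product of steps of lower level, which we call a \emph{window}.

Two difficulties arise which are absent for Bernoulli actions. First, a homoclinic move is now implemented by a group element, and so it displaces the coordinate in $Y$. We use four markers $\alpha_i\beta_j$, for which these displacements cancel while the values of the Gibbs cocycle do not.

Second, for $\lambda<1$ the probabilities of the windows must be close to a geometric progression. These probabilities are dictated by the relations of $G$, and we cannot choose them. We therefore let each step contain \emph{decoys}. These imitate blocks of lower level and top up their probabilities to the required values. Imitating a fixed proportion of all blocks would cost infinite entropy. We show that the correction improves the windows of the next level, so that decoys become rare fast enough.

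\section{Proof of Theorem \ref{main}}

\subsection{Notation}

Juxtaposition of measures on $G$ denotes convolution, $\check\rho$ is the image of $\rho$ under inversion, and $\|\cdot\|_1$ is the $\ell^1$-norm. We put
\[
\Lambda=\lambda^{\bZ}\quad\textrm{if $\lambda<1$},\qquad \Lambda=(0,\infty)\quad\textrm{if $\lambda=1$}.
\]

\subsubsection{Block systems and the homoclinic relation}

A \emph{block system} is a sequence $(Q_k)_{k\geq1}$ of probability measures on $G$, with finite supports $C_k\ni e$, such that the multiplication map $C_1\times\cdots\times C_k\to G$ is injective for every $k$. Let $(X,Q)=\prod_k(C_k,Q_k)$, and set
\[
\pi_k(x)=x_1\cdots x_{k-1},\qquad I_k(\gamma)=\log\frac{Q_k(e)}{Q_k(\gamma)},\qquad S_k(x)=\sum_{j<k}I_j(x_j).
\]
Two points $x,x'\in X$ are \emph{homoclinic} if they differ in finitely many coordinates. For such pairs the \emph{Gibbs cocycle} is
\[
c(x,x')=\sum_j\big(I_j(x_j)-I_j(x'_j)\big).
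\]
We write $x^{(k)}$ for the point obtained from $x$ by replacing its first $k-1$ coordinates with $e$.

\subsubsection{The $G$-space of a block system}

Let $B_Q$ be the quotient of $G\times X$ in which $(g,x)$ and $(g',x')$ are identified when $g\pi_k(x)=g'\pi_k(x')$ for all large $k$. The group acts freely on $B_Q$ by $g[h,x]=[gh,x]$. By the injectivity assumption, $x\mapsto[e,x]$ is one-to-one, and we regard $X$ as a subset of $B_Q$. Then $B_Q=GX$. For $x,x'\in X$ we have $gx=x'$ if and only if $x$ and $x'$ are homoclinic and $g=\pi_k(x')\pi_k(x)^{-1}$ for all large $k$.

Enumerate $G=\{g_1=e,g_2,\ldots\}$ and partition $B_Q$ into the sets $B_n=g_nX\setminus\bigcup_{i<n}g_iX$. This makes $B_Q$ a standard Borel space. Let $\nu$ be the $\sigma$-finite measure which agrees with $g_nQ$ on $B_n$.

On $X\cap g^{-1}X$, the element $g$ acts by replacing prefixes on countably many cylinders. Hence $\nu$ is non-singular, and a set is $\nu$-null exactly when its preimage in $G\times X$ is null. Moreover,
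\begin{equation}\label{rc}
r(g,b)=c(x,x')\qquad\textrm{if $b=g_nx\in B_n$ and $gb=g_{n'}x'\in B_{n'}$}.
\end{equation}

\subsubsection{Cross ratios}

We call $s>0$ a \emph{cross ratio} of the block system if there is a set $K\subset\bN$ with the following property. For each $k\in K$ there are elements $\alpha_1,\alpha_2,\beta_1,\beta_2\in G$, depending on $k$, and a non-empty finite set $A_k\subset G$, such that
\begin{equation}\label{cross}
Q_k(\alpha_1\beta_1w)=Q_k(\alpha_1\beta_2w)=Q_k(\alpha_2\beta_1w)=e^{s}Q_k(\alpha_2\beta_2w)>0
\end{equation}
for all $w\in A_k$, and such that $\sum_{k\in K}Q_k(\alpha_1\beta_1A_k)=\infty$.

\subsubsection{Layered measures}

Suppose that we are given numbers $q_k\in(0,1)$ with $\sum_kq_k=\infty$, symmetric probability measures $\vartheta_k$ on $G$, and probability measures $\rho_k$ on $G$. Choose a random \emph{level} $\ell\geq1$ with $\bP(\ell=k\mid\ell\geq k)=q_k$. Given $\ell$, choose independently $\theta\sim\vartheta_\ell$ and \emph{decoys} $D_j,D'_j\sim\rho_j$ for $j<\ell$. The law $\mu$ of
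\begin{equation}\label{step}
h=D_1\cdots D_{\ell-1}\,\theta\,(D'_1\cdots D'_{\ell-1})^{-1}
\end{equation}
is symmetric, and we call it a \emph{layered measure}.

Its \emph{block laws} $P_k$ and \emph{window laws} $W_k$ are the probability measures defined by $W_1=\delta_e$ and
\begin{equation}\label{rec}
P_k=(1-q_k)\sum_{n\geq0}(q_k\vartheta_kW_k)^n\rho_k,\qquad W_{k+1}=\check\rho_kW_kP_k.
\end{equation}
By induction, $W_k$ is symmetric and depends only on the data with indices less than $k$.

\subsection{Three lemmas}

The proofs of the following lemmas occupy Sections \ref{sec3} and \ref{sec4}. The first one extracts essential values from the Gibbs cocycle.

\begin{lemma}\label{periods}
Let $s$ be a cross ratio of a block system $(Q_k)$, and let $(Y,m)$ be a probability measure-preserving $G$-space. Then every bounded invariant function $F$ for the Maharam extension of $B_Q\times Y$ satisfies $F(b,y,t+s)=F(b,y,t)$ almost everywhere.
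\end{lemma}

The second lemma allows us to apply the first to a random walk.

\begin{lemma}\label{compare}
Let $\mu$ be a non-degenerate layered measure with block laws $(P_k)$, and let $(Q_k)$ be a block system with $\sum_k\|P_k-Q_k\|_1<\infty$. Then the Poisson boundary of $\mu$ is isomorphic to $B_Q$ as a non-singular $G$-space.
\end{lemma}

The third lemma supplies the walk.

\begin{lemma}\label{construct}
Let $G$ be a non-trivial countable ICC group and let $0<\lambda\leq1$. There are a layered measure $\mu$ on $G$, with full support and finite entropy, and a block system $(Q_k)$, such that:
\begin{enumerate}
\item[(i)] $\sum_k\|P_k-Q_k\|_1<\infty$;
\item[(ii)] $Q_k(\gamma)/Q_k(e)\in\Lambda$ for all $k$ and all $\gamma\in C_k$;
\item[(iii)] if $\lambda<1$ then $-\log\lambda$ is a cross ratio, and if $\lambda=1$ then both $1$ and $\sqrt2$ are cross ratios.
\end{enumerate}
\end{lemma}

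\subsection{Proof of Theorem \ref{main} assuming Lemmas \ref{periods}, \ref{compare} and \ref{construct}}

Assume first that $G$ is ICC, and take $\mu$ and $(Q_k)$ from Lemma \ref{construct}. By Lemma \ref{compare}, the Poisson boundary is $B=B_Q$, on which $G$ acts freely. Fix an ergodic probability measure-preserving $G$-space $(Y,m)$.

We recall why $B\times Y$ is ergodic. Let $\Phi$ be bounded and invariant, and put $f(y)=\int\Phi(b,y)\,d\nu_\mu(b)$. The harmonic function attached to $\Phi(\cdot,y)$ is $g\mapsto f(g^{-1}y)$, so that $f(y)=\sum_g\mu(g)f(g^{-1}y)$. By strict convexity of $L^2(Y)$, the function $f$ is invariant, hence constant. The harmonic functions above are then all equal to this constant, and so is $\Phi$.

Now let $F$ be a bounded invariant function on $B\times Y\times\bR$. Its periods in the variable $t$ form a closed subgroup of $\bR$.

If $\lambda=1$, this subgroup contains $1$ and $\sqrt2$ by Lemma \ref{periods}. Hence $F$ does not depend on $t$, and it is constant by the previous paragraph.

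If $\lambda<1$, the subgroup contains $(\log\lambda)\bZ$. By (ii) and \eqref{rc}, the cocycle $r$ takes its values in $(\log\lambda)\bZ$. Hence $F(\cdot,\cdot,t)$ is invariant on $B\times Y$, and thus constant, for almost every $t$. Conversely, every function of $t$ with period $\log\lambda$ is invariant. So $B\times Y$ has type $\III_\lambda$.

For general $G$, let $N$ be its hyper-FC-centre, which is the smallest normal subgroup such that $G/N$ is ICC or trivial. By hypothesis $G/N$ is non-trivial. Let $\bar\mu$ be the measure on $G/N$ just obtained, and let $B$ be its boundary. Spread the mass of each coset over the whole coset, using probability measures of uniformly bounded entropy, and then symmetrize. This gives a symmetric measure $\mu$ on $G$, with full support and finite entropy, which projects to $\bar\mu$.

The hyper-FC-centre acts trivially on the Poisson boundary of every non-degenerate measure \cite{J04,EK23}. Thus all bounded $\mu$-harmonic functions factor through $G/N$, and $B$ is also the boundary of $\mu$. Since $N$ acts trivially on $B\times\bR$, the $G$-invariant functions on $B\times Y\times\bR$ are the $G/N$-invariant functions on $B\times Y_N\times\bR$, where $Y_N$ is the factor of $Y$ generated by the $N$-invariant sets. As $Y_N$ is an ergodic $G/N$-space, the theorem follows. \qed

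\section{Proofs of Lemmas \ref{periods} and \ref{compare}}\label{sec3}

\subsection{Proof of Lemma \ref{periods}}

Since $B_Q=GX$, it is enough to prove the identity on $X\times Y\times\bR$. We equip this space with the probability measure $Q\otimes m\otimes\frac12e^{-|t|}dt$.

The element $\pi_k(x)^{-1}$ maps $x$ to $x^{(k)}$, and $c(x,x^{(k)})=S_k(x)$. By \eqref{rc} and the invariance of $F$,
\[
F(x,y,t)=F\big(x^{(k)},\pi_k(x)^{-1}y,t+S_k(x)\big).
\]
Put $f_k(y,t)=\int F(x^{(k)},y,t)\,dQ(x)$. Then
\[
M_k(x,y,t)=f_k\big(\pi_k(x)^{-1}y,t+S_k(x)\big)
\]
is the conditional expectation of $F$ given $x_1,\ldots,x_{k-1},y,t$. In particular $M_k\to F$ in $L^2$, and $\sum_k\|M_{k+1}-M_k\|_2^2<\infty$.

Let $\sigma_k$ be the law of $t+S_k(x)$. Since $m$ is invariant, the pair $(\pi_k(x)^{-1}y,t+S_k(x))$ has law $m\otimes\sigma_k$, and it is independent of $x_k$. Write $\|\cdot\|_{(k)}$ for the norm of $L^2(m\otimes\sigma_k)$, and consider the commuting operators
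\[
(g\varphi)(y,t)=\varphi(g^{-1}y,t),\qquad(R_a\varphi)(y,t)=\varphi(y,t+a).
\]
Each $g\in G$ is an isometry for $\|\cdot\|_{(k)}$. The operator $R_a$ has norm at most $e^{|a|/2}$, because $\sigma_k$ is a mixture of translates of $\frac12e^{-|t|}dt$. With
\[
e_k(\gamma)=\|R_{I_k(\gamma)}\gamma f_{k+1}-f_k\|_{(k)},
\]
we have
\[
\sum_k\sum_{\gamma\in C_k}Q_k(\gamma)e_k(\gamma)^2=\sum_k\|M_{k+1}-M_k\|_2^2<\infty.
\]
For $k\in K$, let $\eps_k=\min_{w\in A_k}\max_{i,j}e_k(\alpha_i\beta_jw)$. By \eqref{cross}, the sum $\sum_{k\in K}Q_k(\alpha_1\beta_1A_k)\eps_k^2$ is finite. Therefore $\eps_k\to0$ along a subsequence of $K$.

Fix $k\in K$, let $w$ attain the minimum, and put $\varphi=R_{I_k(\alpha_1\beta_1w)}wf_{k+1}$. By \eqref{cross},
\[
\|\alpha_i\beta_j\varphi-f_k\|_{(k)}\leq\eps_k\quad\textrm{for $(i,j)\neq(2,2)$},\qquad\|R_s\alpha_2\beta_2\varphi-f_k\|_{(k)}\leq\eps_k.
\]
The two inequalities with $i=1$ give $\|\beta_1\varphi-\beta_2\varphi\|_{(k)}\leq2\eps_k$. Combined with the one for $(2,1)$, this gives $\|\alpha_2\beta_2\varphi-f_k\|_{(k)}\leq3\eps_k$. The last inequality now yields
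\[
\|R_sM_k-M_k\|_2=\|R_sf_k-f_k\|_{(k)}\leq(1+3e^{s/2})\eps_k.
\]
Letting $k\to\infty$ along the subsequence, we obtain $R_sF=F$. \qed

\subsection{Proof of Lemma \ref{compare}}

Let $H(P)$ be the Banach space of uniformly bounded sequences $v=(v_k)_{k\geq1}$ of real functions on $G$ such that
\[
v_k(g)=\sum_\gamma P_k(\gamma)v_{k+1}(g\gamma).
\]
Its norm is $\sup_k\|v_k\|_\infty=\lim_k\|v_k\|_\infty$. Define $H(Q)$ in the same way. Such spaces describe the boundaries of time-dependent random walks; see \cite{CW89}.

We shall construct linear isometric bijections
\[
\{\textrm{bounded $\mu$-harmonic functions}\}\longrightarrow H(P)\longrightarrow H(Q)\longleftarrow L^\infty(B_Q)
\]
which preserve constants and commute with left translations. A unital isometric bijection between $L^\infty$-spaces is multiplicative by the Banach--Stone theorem, and so it is induced by a non-singular isomorphism. Hence this will prove the lemma.

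\subsubsection{The first map}

Let $h_1,h_2,\ldots$ be independent steps as in \eqref{step}, each with its own level and factors. Let $\tau_k$ be the first time at which the level is at least $k$. Put
\[
\Pi_k=h_1\cdots h_{\tau_k-1}D_1\cdots D_{k-1},
\]
where the decoys $D_j$ are those of the step $h_{\tau_k}$. Let $\cF_k$ be generated by $\tau_k$, by all the data of the steps before time $\tau_k$, and by these $k-1$ decoys. The $\cF_k$ increase, and together they generate all the data. Also $\Pi_1=e$.

The increment $\Pi_k^{-1}\Pi_{k+1}$ is independent of $\cF_k$. We claim that its law $P'_k$ is $P_k$. Assume this for the smaller indices, so that
\[
W_k=\check\rho_{k-1}\cdots\check\rho_1P'_1\cdots P'_{k-1}.
\]
With probability $1-q_k$, the level of $h_{\tau_k}$ exceeds $k$, and the increment is the decoy $D_k$. Otherwise the increment is $\theta(D'_1\cdots D'_{k-1})^{-1}$ multiplied by an independent copy of $\Pi_{k+1}$, formed from the steps after time $\tau_k$. Therefore
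\[
P'_k=(1-q_k)\rho_k+q_k\vartheta_kW_kP'_k,
\]
and iterating this identity gives $P'_k=P_k$.

Let $u$ be bounded and harmonic, and put $u_\infty(g)=\lim_nu(gh_1\cdots h_n)$. We have $h_1\cdots h_{\tau_k}=\Pi_kZ_k$ with $Z_k$ independent of $\cF_k$. By optional stopping,
\begin{equation}\label{stop}
\bE[u_\infty(g)\mid\cF_k]=u_k(g\Pi_k),\qquad\textrm{where}\quad u_k(g)=\bE[u(gZ_k)].
\end{equation}
Since $g$ is arbitrary, the martingale property shows that $(u_k)\in H(P)$. As $u_1=u$ and $\|u_k\|_\infty\leq\|u\|_\infty$, the map $u\mapsto(u_k)$ is isometric.

To see that it is onto, let $v\in H(P)$ and put $V(g)=\lim_kv_k(g\Pi_k)$. When $k$ exceeds the level of $h_1$, we have $\Pi_k=h_1\Pi'_k$, where $\Pi'_k$ is formed from $h_2,h_3,\ldots$. It follows that $u(g)=\bE[V(g)]$ is harmonic, and that the conditional expectation of $V(g)$ given the first $n$ steps is $u(gh_1\cdots h_n)$. Thus $V(g)=u_\infty(g)$. Conditioning on $\cF_k$ and using \eqref{stop}, we get $v_k=u_k$.

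\subsubsection{The second map}

For $v\in H(P)$, set
\[
v'_k(g)=\lim_{l\to\infty}\sum_\gamma(Q_k\cdots Q_{l-1})(\gamma)\,v_l(g\gamma).
\]
Consecutive terms differ by at most $\|P_l-Q_l\|_1\|v\|$. So the limit is uniform, $v'\in H(Q)$, and $\|v'_k-v_k\|_\infty\to0$. In particular $v\mapsto v'$ is isometric. Exchanging the roles of $P$ and $Q$ gives its inverse.

\subsubsection{The third map}

For $\varphi\in L^\infty(B_Q)$, set $v_k(g)=\int\varphi([g,x^{(k)}])\,dQ(x)$. Since $[g,x]=[g\pi_k(x),x^{(k)}]$, the conditional expectation of $\varphi([g,x])$ given $x_1,\ldots,x_{k-1}$ is $v_k(g\pi_k(x))$. Hence $v\in H(Q)$, and by martingale convergence $\varphi\mapsto v$ is isometric.

Conversely, for $v\in H(Q)$, the limit $\lim_kv_k(g\pi_k(x))$ exists almost everywhere and depends only on $[g,x]$. It defines a preimage of $v$. \qed

\section{Proof of Lemma \ref{construct}}\label{sec4}

The ICC property enters only through the next lemma. It is a variant of the switching lemmas in \cite{FHTV19,EK23}, and we prove it in the appendix.

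\begin{lemma}\label{markers}
Let $Z$ be a finite subset of a non-trivial ICC group $G$. There are $\alpha_1,\alpha_2,\beta_1,\beta_2\in G$ such that the set $M=\{(\alpha_i\beta_j)^{\pm1}:i,j=1,2\}$ has eight elements, the multiplication map $Z\times M\times Z\to G$ is injective, and $ZMZ\cap Z=\emptyset$.
\end{lemma}

\subsection{The induction hypothesis}

If $\lambda<1$, put $s_k=-\log\lambda$ for all $k$. If $\lambda=1$, put $s_k=1$ for even $k$ and $s_k=\sqrt2$ for odd $k$. In both cases $e^{-s_k}\in\Lambda$.

All implied constants below depend only on $\lambda$. Let $T_1\geq20$ be large in terms of $\lambda$. We shall choose $q_k$ so that
\begin{equation}\label{qT}
\lambda T_k^{-5}\leq q_k\leq T_k^{-5},\qquad\textrm{where}\quad T_{k+1}=\frac{T_k}{1-q_k}.
\end{equation}
This forces $T_k\to\infty$, and hence $\sum_kq_k=\infty$. We have $\bP(\ell\geq k)=T_1/T_k$. For $0<b\leq1$ we have $bq_kT_k^{-b}\leq T_k^{-b}-T_{k+1}^{-b}$, with equality when $b=1$. Therefore
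\begin{equation}\label{sums}
\sum_k\frac{q_k}{T_k}=\frac1{T_1},\qquad\sum_kq_kT_k^{-b}<\infty\quad\textrm{for every $b>0$}.
\end{equation}

At stage $k$ we declare a symmetric set of at most ten elements of $G$ to be \emph{letters} of weight
\[
\omega_k=\log(T_k/q_k)=O(\log T_k).
\]
Let $|x|$ be the least total weight of a word representing $x$ in the letters declared so far. For a signed measure $\rho$ on the subgroup generated by these letters, put
\[
\|\rho\|=\sum_x|\rho(x)|\,(1+|x|).
\]
This norm is submultiplicative under convolution and invariant under inversion. It can only decrease when new letters are declared.

Suppose that $q_j,\vartheta_j,\rho_j,Q_j$ have been chosen for $j<k$, so that $W_k$ is defined. Our induction hypothesis has two parts. First, multiplication is injective on $C_1\times\cdots\times C_{k-1}$. Second, there are $c_k>0$ and a symmetric finitely supported measure $V_k$, with values in $c_k\Lambda\cup\{0\}$, such that
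\begin{equation}\label{hyp}
\|W_k\|\leq T_k^{11/10}\qquad\textrm{and}\qquad\|W_k-V_k\|\leq T_k^{-1/2}.
\end{equation}
For $k=1$ we take $V_1=W_1=\delta_e$ and $c_1=1$.

\subsection{The choices at stage $k$}

We drop the index $k$ from $T,W,V,c,q,\vartheta,\rho$ and $\omega$. Put $\eps=T^{-1/5}$.

\subsubsection{Rounding the window law}

Choose a finite symmetric set $E\supset\supp V$ such that the restriction $W_E$ of $W$ to $E$ satisfies $\|W-W_E\|\leq T^{-5}$. Define a measure $U$ on $E$ as follows:
\begin{itemize}
\item if $|V(x)-W(x)|\leq\eps W(x)$, let $U(x)=V(x)$;
\item otherwise, let $U(x)$ be the least element of $c\Lambda\cup\{0\}$ which is at least $W(x)$.
\end{itemize}
In the second case,
\[
0\leq U(x)-W(x)\leq\frac{W(x)}{\lambda}\leq\frac{|V(x)-W(x)|}{\lambda\eps}.
\]
Thus $U$ is symmetric, takes values in $c\Lambda\cup\{0\}$, and satisfies
\begin{equation}\label{round}
U\geq(1-\eps)W_E,\qquad\|U-W_E\|\leq\lambda^{-1}T^{-3/10}.
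\end{equation}
In particular $\frac12\leq\|U\|_1\leq2$. The measure
\[
\xi=U-(1-\eps)W_E
\]
is non-negative and symmetric. By \eqref{hyp} and \eqref{round}, $\|\xi\|\leq\eps\|W\|+\|U-W_E\|=O(T^{9/10})$.

\subsubsection{The markers}

Apply Lemma \ref{markers} to $Z=E\cup C_1\cdots C_{k-1}$, where the empty product is $\{e\}$. Note that $e\in Z$. Let $\zeta$ be the symmetric probability measure on $M$ with
\[
\zeta(\alpha_1\beta_1)=\zeta(\alpha_1\beta_2)=\zeta(\alpha_2\beta_1)=p,\qquad\zeta(\alpha_2\beta_2)=e^{-s_k}p,
\]
where $p=(6+2e^{-s_k})^{-1}$. Choose $q$ in the interval \eqref{qT} so that
\begin{equation}\label{tune}
a:=\frac{q}{1-2\eps}\qquad\textrm{satisfies}\qquad apc\in\Lambda.
\end{equation}
This is possible because the endpoints of the interval have ratio $\lambda$.

The letters of stage $k$ are the elements of $M$ together with $g_k^{\pm1}$, where $(g_k)$ is our enumeration of $G$. Put
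\[
\vartheta=(1-T^{-5})\zeta+\tfrac12T^{-5}\big(\delta_{g_k}+\delta_{g_k^{-1}}\big).
\]
Then $\|\zeta\|$ and $\|\vartheta\|$ are $O(\log T)$, and $\|\vartheta-\zeta\|=O(T^{-5}\log T)$.

\subsubsection{The decoys and the blocks}

Finally, set
\[
\kappa=a\zeta\xi,\qquad d=\frac1{1+\|\kappa\|_1},\qquad\rho=d(\delta_e+\kappa),\qquad Q_k=\frac{\delta_e+a\zeta U}{1+a\|U\|_1}.
\]
We record that
\begin{equation}\label{kappa}
\|\kappa\|=O(qT^{9/10}\log T),\qquad\|\kappa\|_1=O(q).
\end{equation}
The support of $Q_k$ is $C_k=\{e\}\cup M\supp U$. By Lemma \ref{markers}, multiplication is injective on $C_1\times\cdots\times C_k$, and
\begin{equation}\label{ratio}
\frac{Q_k(\gamma w)}{Q_k(e)}=a\,\zeta(\gamma)\,U(w)\in apc\Lambda=\Lambda\qquad(\gamma\in M,\ w\in\supp U).
\end{equation}

\subsection{Verification of \eqref{hyp} at stage $k+1$}

\subsubsection{The length of a window}

For a probability measure $\sigma$, put $L(\sigma)=\sum_x\sigma(x)|x|=\|\sigma\|-1$. This quantity is subadditive under convolution. By \eqref{rec},
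\[
L(W_{k+1})\leq L(W)+\frac q{1-q}\big(\omega+L(W)\big)+2L(\rho).
\]
Since $L(\rho)\leq\|\kappa\|$, we obtain from \eqref{hyp} and \eqref{kappa}, for $T_1$ large, that
\[
\|W_{k+1}\|\leq\frac{T^{11/10}}{1-q}+O(qT^{9/10}\log T)\leq\frac{T^{11/10}(1+q/10)}{1-q}\leq T_{k+1}^{11/10}.
\]

\subsubsection{The distance to a geometric progression}

By \eqref{rec},
\[
\frac{W_{k+1}}{d^2(1-q)}=(\delta_e+\check\kappa)\,W\sum_{n\geq0}(q\vartheta W)^n\,(\delta_e+\kappa).
\]
Each of $\check\kappa$, $q\vartheta W$ and $\kappa$ has norm at most $qT^{6/5}\leq\frac12$. In the expansion of the right-hand side, the terms containing at least two of these factors therefore have total norm
\[
O\big(\|W\|\,q^2T^{12/5}\big)=O(q^2T^{7/2})=O(qT^{-3/2}).
\]
The other terms are $W$ and $qW\vartheta W+W\kappa+\check\kappa W$. In the last three of them we replace $W$ by $W_E$ and $\vartheta$ by $\zeta$, at a cost of $O(qT^{-2})$.

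We have $\check\kappa=a\xi\zeta$, as well as $q=a(1-2\eps)$ and $\xi=U-(1-\eps)W_E$. The resulting expression is thus
\begin{align*}
qW_E\zeta W_E+aW_E\zeta\xi+a\xi\zeta W_E
&=a\big(W_E\zeta U+U\zeta W_E-W_E\zeta W_E\big)\\
&=aU\zeta U-a(U-W_E)\zeta(U-W_E).
\end{align*}
This identity is the point of the construction: the decoys on the two sides cancel the rounding error to first order. By \eqref{round}, the last term has norm $O(qT^{-3/5}\log T)$.

Define
\[
V_{k+1}=d^2(1-q)\big(V+aU\zeta U\big),\qquad c_{k+1}=d^2(1-q)\,c.
\]
The measure $V_{k+1}$ is symmetric and finitely supported. By Lemma \ref{markers}, the supports of $V$ and $U\zeta U$ are disjoint, and each non-zero value of $aU\zeta U$ is a single product $aU(w)\zeta(\gamma)U(w')$. By \eqref{tune}, such a product lies in $apc^2\Lambda=c\Lambda$. Hence $V_{k+1}$ takes values in $c_{k+1}\Lambda\cup\{0\}$.

Since $d\leq1$, the estimates above give, for $T_1$ large,
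\begin{align*}
\|W_{k+1}-V_{k+1}\|&\leq(1-q)T^{-1/2}+O(qT^{-3/5}\log T)\\
&\leq(1-\tfrac34q)\,T^{-1/2}\leq(1-q)^{1/2}\,T^{-1/2}=T_{k+1}^{-1/2}.
\end{align*}
This completes the induction.

\subsection{Conclusion of the proof}

Let $\mu$ be the layered measure defined by $(q_k,\vartheta_k,\rho_k)$. We have seen that $(Q_k)$ is a block system, and (ii) is \eqref{ratio}. Since $\rho_j(e)>0$ for all $j$ and $\vartheta_k(g_k)>0$ for all $k$, the measure $\mu$ has full support.

\subsubsection{Property {\rm(i)}}

By \eqref{rec} and \eqref{kappa}, we have, with errors measured in $\ell^1$,
\[
\frac{P_k}{d(1-q)}=\delta_e+q\zeta W_E+a\zeta\xi+O(qT^{-5})=\delta_e+a\zeta U-a\eps\zeta W_E+O(qT^{-5}).
\]
Both $P_k$ and $Q_k$ are probability measures, so $\|P_k-Q_k\|_1=O(q_kT_k^{-1/5})$. This is summable by \eqref{sums}.

\subsubsection{Property {\rm(iii)}}

Take $A_k=\supp U$. By \eqref{ratio}, the relation \eqref{cross} holds with $s=s_k$. Moreover,
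\[
Q_k(\alpha_1\beta_1A_k)=\frac{ap\|U\|_1}{1+a\|U\|_1}\geq\frac{q_k}{32},
\]
and $\sum_kq_k=\infty$. This settles the case $\lambda<1$. If $\lambda=1$, then $q_k=T_k^{-5}$ is decreasing, so the sums over the even and over the odd indices both diverge.

\subsubsection{Finite entropy}

From now on $|x|$ refers to the letters of all stages. By \eqref{sums}, the sum of $e^{-\textrm{weight}}$ over all letters is at most $10/T_1\leq\frac12$. Summing over words gives $\sum_{x\in G}e^{-|x|}\leq2$. By Gibbs' inequality, the entropy of $\mu$ is therefore at most $L(\mu)+\log2$. Finally, by \eqref{step}, \eqref{kappa} and \eqref{sums},
\[
L(\mu)\leq\sum_k\frac{T_1}{T_k}\big(q_k\omega_k+2L(\rho_k)\big)=T_1\sum_kO\big(q_kT_k^{-1/10}\log T_k\big)<\infty.
\]
This proves Lemma \ref{construct}. \qed

\appendix

\section{On the role of infinite conjugacy classes}

We prove Lemma \ref{markers}. The first step is the existence of \emph{superswitching} elements, which is due to \cite{FHTV19} for amenable groups and to \cite{EK23} in general. We include a proof.

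\begin{lemma}\label{switch}
Let $G$ be a non-trivial ICC group and let $Z\ni e$ be a finite symmetric subset. There is $\beta\in G$ such that multiplication is injective on $Z\times\{\beta,\beta^{-1}\}\times Z$ and its image is disjoint from $Z$.
\end{lemma}

\begin{proof}
Put $A=Z^2$, and consider the following finitely many subsets of $G$:
\begin{itemize}
\item $\{\beta:\beta u\beta^{-1}=v\}$, for $u\in A^3\setminus\{e\}$ and $v\in A$;
\item $\{\beta:(\beta u)^2=v\}$, for $u\in A$ and $v\in A^2\setminus\{e\}$;
\item the singletons contained in $Z^5$.
\end{itemize}
Each of them lies in a coset of a subgroup of infinite index. This subgroup is the centralizer of $u$ in the first case, the centralizer of $v$ in the second, and the trivial group in the third. By Neumann's lemma \cite{N54}, finitely many such cosets cannot cover $G$. Choose $\beta$ outside all of these sets. If $(\beta u)^2=e$ for some $u\in A$, replace $\beta$ by $\beta u$.

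In either case $\beta\notin Z^3$, which gives the disjointness, and $\beta v\beta^{-1}\notin A$ for all $v\in A\setminus\{e\}$. Furthermore, either $\beta=\beta^{-1}$, or $(\beta u)^2\notin A^2$ for all $u\in A$.

Suppose that $z_1\gamma z_2=z_3\gamma'z_4$, with $z_i\in Z$ and $\gamma,\gamma'\in\{\beta,\beta^{-1}\}$. Then $u\gamma=\gamma'v$, where $u=z_3^{-1}z_1$ and $v=z_4z_2^{-1}$ lie in $A$. If $\gamma=\gamma'$, then $\beta$ conjugates one of $u,v$ to the other, and so $u=v=e$. If $\gamma\neq\gamma'$, then $\beta\neq\beta^{-1}$, and either $(\beta u)^2=vu$ or $(\beta v)^2=uv$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{markers}]
We may assume that $Z$ is symmetric and contains $e$. Since $G$ is infinite, we can choose $\alpha_1,\alpha_2$ so that $Z$, $Z\alpha_1$ and $Z\alpha_2$ are pairwise disjoint. Then $Z$, $\alpha_1^{-1}Z$ and $\alpha_2^{-1}Z$ are pairwise disjoint too. Let $Z_1$ be the union of these five sets. Choose $\beta_1$ by applying Lemma \ref{switch} to $Z_1$. Then choose $\beta_2$ by applying it to $Z_1\cup Z_1\beta_1^{\pm1}Z_1$.

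The sets $Z_1$, $Z_1\beta_1^{\pm1}Z_1$ and $Z_1\beta_2^{\pm1}Z_1$ are pairwise disjoint. Consider an element of one of the forms
\[
(z\alpha_i)\,\beta_j\,z'\qquad\textrm{or}\qquad z\,\beta_j^{-1}\,(\alpha_i^{-1}z'),\qquad z,z'\in Z.
\]
It lies outside $Z$, and it determines $j$. By Lemma \ref{switch}, it also determines its left and right factors in $Z_1$. The left factor belongs to $Z$ exactly when the element has the second form. Once the form is known, the two factors determine $i$, $z$ and $z'$. Taking $z=z'=e$ shows that $M$ has eight elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL05} J. Aaronson and M. Lema\'nczyk, \emph{Exactness of Rokhlin endomorphisms and weak mixing of Poisson boundaries}, Contemp. Math. \textbf{385} (2005).

\bibitem{AB26} N. Avraham-Re'em and M. Bj\"orklund, \emph{On stationary actions of locally compact groups and their Radon--Nikodym cocycles}, arXiv:2604.09093.

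\bibitem{BK18} M. Bj\"orklund and Z. Kosloff, \emph{Bernoulli actions of amenable groups with weakly mixing Maharam extensions}, arXiv preprint, 2018.

\bibitem{B14} L. Bowen, \emph{The type and stable type of the boundary of a Gromov hyperbolic group}, Geom. Dedicata \textbf{172} (2014); arXiv:1209.2181.

\bibitem{BN13} L. Bowen and A. Nevo, \emph{Pointwise ergodic theorems beyond amenable groups}, Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1103.2519.

\bibitem{CW89} A. Connes and E. J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. \textbf{137} (1989).

\bibitem{EK23} A. Erschler and V. A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:1903.02095.

\bibitem{FHTV19} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. \textbf{190} (2019).

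\bibitem{INO08} M. Izumi, S. Neshveyev and R. Okayasu, \emph{The ratio set of the harmonic measure of a random walk on a hyperbolic group}, Israel J. Math. \textbf{163} (2008); arXiv:math/0602409.

\bibitem{J04} W. Jaworski, \emph{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004).

\bibitem{K03} V. A. Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{N54} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954).

\bibitem{VW18} S. Vaes and J. Wahl, \emph{Bernoulli actions of type $\mathrm{III}_1$ and $L^2$-cohomology}, Geom. Funct. Anal. \textbf{28} (2018); arXiv:1705.00439.

\bibitem{Z78} R. J. Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. \textbf{27} (1978).

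\end{thebibliography}

\end{document}
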